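\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ce}{\mathbb C}
\newcommand{\er}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\Te}{\mathbb T}
\newcommand{\De}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\Av}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial_b}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ch}{Ch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of the ball algebra]{The isolation principle for algebras of holomorphic functions and the stability of the ball algebra}
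\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\ce^n$, $n\ge2$, be a smoothly bounded strictly pseudoconvex domain, and let $A(D)$ be the algebra of holomorphic functions on $D$ that are continuous up to the boundary. We prove that $A(D)$ is isolated among the closed unital subalgebras of $C(\partial D)$.

This leads to a theorem of Amir--Cambern type which recovers the whole algebra, and not only its Choquet boundary. There is $c_n>1$, depending only on $n$, such that every function algebra at Banach--Mazur distance less than $c_n$ from $A(D)$ is isometrically isomorphic to $A(D)$. In particular, the ball algebra is stable in the sense of R.~Rochberg and K.~Jarosz. We also show that the polydisc algebra is not stable.
\end{abstract}

\maketitle

\section{The isolation principle}

All function spaces below are complex, and $\norm{u}$ is the supremum norm of a function $u$. A \emph{function algebra} is a closed subalgebra of $C(Y)$, $Y$ compact, which contains the constants and separates points. \emph{Strictly pseudoconvex domains} are always bounded and have $C^\infty$ boundary, and $A(D)$ is regarded as a subalgebra of $C(\partial D)$. For subspaces $E,F$ of a normed space we write
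\[
\gap(E,F)=\sup\{\dist(e,F): e\in E,\ \norm e\le1\}.
\]

The disc algebra can be moved inside $C(\Te)$. For small $t>0$, the closed unital algebra generated by $z+t\bar z$ is different from it, and both gaps between the two algebras are $O(t)$. Our first theorem rules out any such motion for strictly pseudoconvex domains of higher dimension. In Section~2 it will give the stability of the ball algebra.

\begin{thm}\label{iso}
For every $n\ge2$ there is $\ep_n>0$ with the following property. If $D\subset\ce^n$ is a strictly pseudoconvex domain and $B$ is a closed unital subalgebra of $C(\partial D)$ such that $\gap(A(D),B)<\ep_n$ and $\gap(B,A(D))<\ep_n$, then $B=A(D)$.
\end{thm}

The elements of $B$ are only known to be continuous, so the first task is to find differentiable ones. An induction on scales shows that closeness in the supremum norm forces closeness in a Sobolev norm (Lemma~\ref{regular}). The Sobolev elements of $B$ then solve one common Beltrami equation with a measurable coefficient. Finally we magnify near a Lebesgue point of this coefficient and show that it vanishes there (Lemma~\ref{model}).

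The magnification step follows the pattern of Mostow's rigidity argument \cite{mostow}. Lemma~\ref{model} is a non-inequality in the spirit of Ornstein \cite{ornstein}. Its proof combines Riesz products with the kind of high-frequency correction used to construct inner functions in the ball \cite{aleksandrov}.

We need some boundary geometry. Put $M=\partial D$ and $A=A(D)$, and fix a contact form $\vartheta$ on $M$ with positive Levi form. It determines a metric on the complex tangent bundle, the Carnot--Carath\'eodory distance $d$ with open balls $Q(x,r)$, and the measure $\sigma=\vartheta\wedge(d\vartheta)^{n-1}$. In a local orthonormal frame $X_1,\dots,X_{n-1}$ of tangential $(1,0)$-fields, we write $\partial_bu=(X_ju)_j$, $\db u=(\bar X_ju)_j$ and $\nabla u=(\partial_bu,\db u)$. Derivatives are taken in the sense of distributions. We fix
\[
p=4n,\qquad W=\{u\in C(M):\nabla u\in L^p(\sigma)\},
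\]
so that $2n/p=1/2$, and we give $W$ the norm $\norm u+\norm{\nabla u}_p$.

The model for $M$ is the Heisenberg group $\He=\ce^{n-1}\times\er$. Its product is $(z,t)(z',t')=(z+z',t+t'+2\Im z\cdot\bar z')$ and its dilations are $\lambda\cdot(z,t)=(\lambda z,\lambda^2t)$. The fields $Z_j=\partial_{z_j}+i\bar z_j\partial_t$ are left invariant, commute with each other, and satisfy $[\bar Z_j,Z_k]=2i\delta_{jk}\partial_t$.

The following facts are classical. The constants in them may depend on $D$.
\begin{itemize}
\item[(F1)] $A=\{u\in C(M):\db u=0\}$. The smooth elements are dense in $A$, every point of $M$ is a peak point, and the maximal ideal space is $\overline D$ (see \cite{range,weinstock}).
\item[(F2)] For small $r$, the measure $\sigma(Q(x,r))$ is comparable to $r^{2n}$, and Morrey's inequality $\osc_{Q(x,r)}u\le\mathrm{const}\cdot r^{1/2}\norm{\nabla u}_{L^p(Q(x,r))}$ holds for $u\in W$ (see \cite{nsw,jerison} and \cite[Sections 5, 9 and 11]{hk}).
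\item[(F3)] There is a linear operator $K$ from $(0,1)$-forms to functions such that $v-K\db v$ is the Szeg\H o projection of $v$. It is continuous on $C^\infty$, it is bounded from $L^p$ to $W$, and its kernel is $O(d(x,y)^{1-2n})$ (see \cite{christ} for $n=2$, \cite{koenig} for $n\ge3$, and also \cite{bg}). In particular, $v-K\db v\in A$ whenever $v\in C(M)$ and $\db v\in L^p$.
\item[(F4)] Given $x\in M$ and a frame as above, there are smooth local coordinates $\Theta=(z,t)$ with values in $\He$ such that $\Theta(x)=0$ and $d(x,\cdot)$ is comparable to $|z|+|t|^{1/2}$. In the coordinates $\Theta_\tau=\tau^{-1}\cdot\Theta$, the fields $\tau X_j$ converge to $Z_j$ as $\tau\to0$, locally uniformly with all derivatives (see \cite[Section 14]{fs}).
\end{itemize}

From now on, $C$ denotes constants that depend only on $n$. We first check that the estimates we need hold at small scales with such constants.

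\begin{lemma}\label{local}
There is $C$ such that for every $D$ there is $R>0$ for which the following statements hold whenever $x\in M$ and $0<r\le10R$.
\begin{itemize}
\item[(a)] $C^{-1}r^{2n}\le\sigma(Q(x,r))\le Cr^{2n}$.
\item[(b)] $\osc_{Q(x,r)}u\le Cr^{1/2}\norm{\nabla u}_{L^p(Q(x,2r))}$ for $u\in W$.
\item[(c)] There is a smooth $q\in A$ with $|q-1|\le\frac1{100}$ on $Q(x,r)$ and
\[
|q|+r|\nabla q|\le C(1+d(x,\cdot)/r)^{-1}\quad\text{on }M.
\]
\item[(d)] If $v\in C(M)$ is supported in $Q(x,r)$ and $\db v\in L^p$, then there is $g\in W$ such that $v-g\in A$ and $\norm g+r^{1/2}\norm{\nabla g}_p\le Cr^{1/2}\norm{\db v}_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider first a strongly convex domain with defining function $\rho$, and let the constants depend on it. Then (a) and (b) are contained in (F2). For (d), take $g=K\db v$ and use (F3) and H\"older's inequality, noting that the norm of $d(y,\cdot)^{1-2n}$ in $L^{p/(p-1)}(Q(x,r))$ is $O(r^{1/2})$ uniformly in $y$.

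The support function $h(y)=\sum_j\partial_j\rho(x)(x_j-y_j)$ has nonnegative real part on the domain. On the boundary, $|h|$ is comparable to $d(x,\cdot)^2$ and $|\nabla h|=O(d(x,\cdot))$. Hence, for a large constant $\Lambda$, the function $q^*=\Lambda r^2/(\Lambda r^2+h)$ satisfies
\begin{equation}\label{qstar}
|q^*-1|\le\tfrac1{200}\ \text{ on }Q(x,2r),\qquad |q^*|+r|\nabla q^*|\le\mathrm{const}\cdot(1+d(x,\cdot)/r)^{-2}.
\end{equation}
In particular, $r^{1/2}\norm{\nabla q^*}_p$ is bounded. At a fixed distance from $x$, the function $q^*$ and each of its derivatives are $O(r^2)$.

(ii) Suppose that the lemma is false. Then for every $k$ there are a domain $D_k$ with boundary $M_k$ and a point $x_k\in M_k$ such that one of (a)--(d) fails, with the constant $k$, for pairs $(x,r)$ arbitrarily close to $(x_k,0)$.

We place all the germs $(M_k,x_k)$ in one strongly convex boundary. In suitable holomorphic coordinates at $x_k$, the hypersurface $M_k$ is given by $\Im w=|z|^2$ up to terms of weight at least three. Its dilates therefore converge smoothly on compact sets to this quadric. Choose pairwise disjoint small caps $S_k$ on the unit sphere. After a large dilation and a Cayley transform, a piece of $M_k$ becomes a radial graph over $S_k$, with $x_k$ at the centre, and the graph function is as small as we wish in any $C^l$ norm. Cut these functions off inside the caps, and choose the dilations so that their sum converges in $C^\infty$ and is small in $C^2$. The radial graph $M^*$ of the sum bounds a strongly convex domain. A neighbourhood of $x_k$ in $M_k$ is now identified, as a CR manifold, with an open subset of $M^*$.

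Multiplying the contact form by a constant only rescales $r$ in (a)--(d). So we may assume that the contact forms of $M_k$ and $M^*$ agree at $x_k$. On a small neighbourhood $V$ of $x_k$, the two metrics, distances and measures then agree up to the factor $9/8$. Take $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ near $x_k$, and let $(x,r)$ be close to $(x_k,0)$. Below, $C^*$ depends only on $M^*$, while the $O$-terms may depend on $k$.

Statements (a) and (b) pass from (F2) on $M^*$ to $M_k$ with a constant $C^*$. Let $q^*$ be as in \eqref{qstar} on $M^*$, and let $K$ be the operator from (F3) on $M_k$. The function $K\db(\chi q^*)$ is $O(r^2)$ in $C^1$. Hence $q=\chi q^*-K\db(\chi q^*)$ satisfies (c) with a constant $C^*$ when $r$ is small.

Let $v$ be as in (d), and put $E=r^{1/2}\norm{\db v}_p$. Part (i) gives $g^*$ on $M^*$ with $\db g^*=\db(v/q^*)$ and $\norm{g^*}+r^{1/2}\norm{\nabla g^*}_p\le C^*E$. By \eqref{qstar}, the function $g_1=\chi q^*g^*$ satisfies a bound of the same form on $M_k$ for small $r$. Moreover,
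\[
\db(v-g_1)=-q^*g^*\db\chi=O(r^2)E.
\]
Thus $g=g_1+K\db(v-g_1)$ satisfies (d) with a constant $C^*$ when $r$ is small. For $k>C^*$ this contradicts the choice of $x_k$.
\end{proof}

We now fix $D$ and $R$. For $r\le R$, take a maximal $r/2$-separated set $\{x_j\}$ in $M$ and normalize the functions $(\frac34-d(x_j,\cdot)/r)_+$ to have sum $1$. We call the resulting family $(\chi_j)$ a \emph{partition of scale $r$}. By (a), the balls $Q(x_j,r)$, which contain the supports, overlap at most $C$ times, and $|\nabla\chi_j|\le C/r$. There is $s_0\in(0,R]$, depending on $D$, such that
\begin{equation}\label{sum}
\sum_j(1+d(x,x_j)/r)^{-2n-1}\le C\qquad(x\in M,\ r\le s_0).
\end{equation}
Indeed, the terms with $d(x,x_j)<R$ are summed dyadically using (a), and the remaining ones contribute at most $C\sigma(M)r^{-2n}(r/R)^{2n+1}$.

Put $\varrho=\min\{d,R\}$ and define
\begin{gather*}
\Av_tg(x)=\Big(t^{-2n}\int_{Q(x,t)}|g|^p\,d\sigma\Big)^{1/p},\qquad [g]_s=\sup_{x\in M}\Av_sg(x),\\
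\Omega_ru(x)=\sup_{y\in M}\frac{|u(y)-u(x)|}{(1+\varrho(x,y)/r)^2}.
\end{gather*}
For $0<r\le s\le s_0$ we shall use a Sobolev norm on $W$ and its substitute at the resolution $r$, which is defined on all of $C(M)$:
\[
N_s(u)=\norm u+s[\nabla u]_s,\qquad N_{s,r}(u)=\norm u+s[r^{-1}\Omega_ru]_s.
\]

The triangle inequality gives
\begin{equation}\label{harnack}
\Omega_ru(y)\le2(1+\varrho(x,y)/r)^2\,\Omega_ru(x).
\end{equation}
Since $\Omega_{r/2}u\le\Omega_ru\le4\Omega_{r/2}u$ and $\Omega_ru\le2\norm u$, we have
\begin{equation}\label{steps}
\norm u\le N_{s,s}(u)\le C\norm u,\qquad \tfrac12N_{s,r}\le N_{s,r/2}\le2N_{s,r}.
\end{equation}
Applying (b) on the balls $Q(x,2^kr)$, we get for $u\in W$
\begin{equation}\label{morrey}
r^{-1}\Omega_ru\le C\sum_{k\ge1,\ 2^kr\le4R}2^{-k}\Av_{2^kr}(\nabla u)+2rR^{-2}\norm u.
\end{equation}
For $s\le t\le4R$, a ball of radius $t$ is covered by $C(t/s)^{2n}$ balls of radius $s$, so $\Av_tg\le C[g]_s$. For $t\le s$, Fubini's theorem gives $[\Av_tg]_s\le C[g]_s$. Hence \eqref{morrey} yields the first of the inequalities
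\begin{equation}\label{compare}
N_{s,r}(u)\le CN_s(u),\qquad N_s(u)\le\norm u+s^{1/2}\norm{\nabla u}_p\qquad(u\in W),
\end{equation}
and the second is immediate.

\begin{lemma}\label{solve}
Let $s\le s_0$, $v\in C(M)$ and $\db v\in L^p$. Then there is $f\in A$ such that $v-f\in W$ and $N_s(v-f)\le C(\norm v+s[\db v]_s)$.
\end{lemma}

\begin{proof}
Put $E=\norm v+s[\db v]_s$ and take a partition of scale $s$. Let $q_j$ be the $(2n+1)$-th power of the function given by (c) for the ball $Q(x_j,s)$. The function $v_j=\chi_jv/q_j$ is supported in this ball and $s^{1/2}\norm{\db v_j}_p\le CE$. By (d) there is $g_j\in W$ with $v_j-g_j\in A$ and $\norm{g_j}+s^{1/2}\norm{\nabla g_j}_p\le CE$.

Let $f=\sum_jq_j(v_j-g_j)\in A$. Then $v-f=\sum_jq_jg_j$, and
\[
|q_jg_j|(x)+s\,\Av_s(\nabla(q_jg_j))(x)\le CE\,(1+d(x,x_j)/s)^{-2n-1}.
\]
It remains to sum over $j$ using \eqref{sum}.
\end{proof}

In the next two lemmas, $B$ is a closed unital subalgebra of $C(M)$ such that
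\begin{equation}\label{close}
\gap(A,B)<\ep\quad\text{and}\quad\gap(B,A)<\ep,
\end{equation}
where $\ep$ is small enough in terms of $n$. The multiplication in $B$ is used only in the first of them, where it serves to localize \eqref{close}.

\begin{lemma}\label{approx}
\begin{itemize}
\item[(i)] For every $b\in B$ and $0<r\le R$ there is $u_r\in C(M)$ such that $|u_r-b|+r|\db u_r|\le C\ep\,\Omega_rb$ almost everywhere.
\item[(ii)] If $b\in B\cap W$, then $|\db b|\le|\partial_bb|$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x\in M$. We first construct $P\in B$ with
\begin{equation}\label{peak}
|P-1|\le\tfrac1{50}\ \text{ on }Q(x,r),\qquad|P|\le C(1+\varrho(x,\cdot)/r)^{-2}\ \text{ on }M.
\end{equation}
The polynomial $S(t)=3t^2-2t^3$ satisfies $1-S(t)=S(1-t)$, and $|S(t)|\le5|t|^2$ for $|t|\le1$. Let $C_0\ge1$ be the constant in (c), and put
\[
C_1=\max_{|t|\le2C_0+2}|S(t)|,\qquad\beta=\frac1{100C_1},\qquad\Lambda=\frac{2C_0}\beta,\qquad Q_k=Q(x,\Lambda^kr).
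\]
Let $m$ be the least integer with $\Lambda^mr>R$. We may assume that $\ep C_0\le\beta/2$. Then (c) and \eqref{close} provide $P_k\in B$, $0\le k<m$, such that
\[
\norm{P_k}\le C_0+1,\qquad|P_k-1|\le\tfrac1{50}\ \text{ on }Q_k,\qquad|P_k|\le\beta\ \text{ off }Q_{k+1}.
\]
Define $U_m=1$ and $U_k=S(P_kU_{k+1})\in B$. Downward induction on $k$ gives
\[
|U_k-1|\le\tfrac1{50}\ \text{ on }Q_k,\qquad\norm{U_k}\le C_1,\qquad\frac{|U_k|}{C_1}\le\frac12\Big(\frac{|U_{k+1}|}{C_1}\Big)^2\ \text{ off }Q_{k+1}.
\]
Indeed, $|P_kU_{k+1}-1|\le\frac1{20}$ on $Q_k$, while $|P_kU_{k+1}|$ is at most $2C_0+2$ on $Q_{k+1}$ and at most $\beta|U_{k+1}|\le1$ elsewhere. Consequently $|U_0|\le C_12^{1-2^j}\le C\Lambda^{-2j-2}$ off $Q_j$ for $0\le j\le m$. So $P=U_0$ satisfies \eqref{peak}.

The function $(b-b(x))P$ belongs to $B$ and has norm at most $C\Omega_rb(x)$. Choose $F,G\in A$ with
\[
\norm{F-(b-b(x))P}\le C\ep\,\Omega_rb(x),\qquad\norm{G-P}\le C\ep.
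\]
On $Q(x,r)$ we have $|G|\ge\frac12$ and $|b-b(x)|\le4\Omega_rb(x)$. Hence $f_x=b(x)+F/G$ satisfies $\db f_x=0$ and $|f_x-b|\le C\ep\,\Omega_rb(x)$ on this ball.

Take a partition of scale $r$ and put $u_r=\sum_j\chi_jf_{x_j}$. Then
\[
u_r-b=\sum_j\chi_j(f_{x_j}-b),\qquad\db u_r=\sum_j(f_{x_j}-b)\,\db\chi_j,
\]
and (i) follows from \eqref{harnack}.

(ii) As $r\to0$, the functions $u_r$ converge uniformly to $b$. By \eqref{morrey}, the forms $\db u_r$ are bounded in $L^p$, so they converge weakly to $\db b$. Let $E\subset M$ be compact and let $E_t$ be its $t$-neighbourhood. Fubini's theorem gives $\norm{\Av_tg}_{L^p(E)}\le C\norm g_{L^p(E_t)}$. From (i), \eqref{morrey} and dominated convergence for the series we obtain
\[
\norm{\db b}_{L^p(E)}\le\liminf_{r\to0}\norm{\db u_r}_{L^p(E)}\le C\ep\norm{\nabla b}_{L^p(E)}.
\]
As $E$ is arbitrary, $|\db b|\le C\ep|\nabla b|$ almost everywhere. This gives (ii) for small $\ep$.
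\end{proof}

\begin{lemma}\label{regular}
For every $f\in A\cap W$ and $s\le s_0$ there is $b\in B\cap W$ such that $N_s(b-f)\le C\ep N_s(f)$.
\end{lemma}

\begin{proof}
For $r\le s$, let $\gap_r$ be the gap computed in the norm $N_{s,r}$.

(i) We show that $\gap_r(B,A)\le C\ep$. Let $b\in B$ and let $u_r$ be given by Lemma~\ref{approx}. By \eqref{harnack}, the bound $|u_r-b|\le C\ep\,\Omega_rb$ implies $\Omega_r(u_r-b)\le C\ep\,\Omega_rb$. Hence $N_{s,r}(u_r-b)\le C\ep N_{s,r}(b)$. Choose $f_0\in A$ with $\norm{b-f_0}\le\ep\norm b$. The function $v=u_r-f_0$ satisfies
\[
\norm v+s[\db v]_s\le C\ep N_{s,r}(b).
\]
Lemma~\ref{solve} and \eqref{compare} give $f_1\in A$ with $N_{s,r}(v-f_1)\le C\ep N_{s,r}(b)$. Therefore $N_{s,r}(b-f_0-f_1)\le C\ep N_{s,r}(b)$.

(ii) We reverse this estimate by induction on the scale. By (i), \eqref{close} and \eqref{steps}, there is $\eta=C\ep<\frac1{50}$ such that $\gap_s(A,B)<\eta$ and $\gap_r(B,A)<\eta$ for all $r\le s$. We use the elementary implication
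\begin{equation}\label{improve}
\gap_r(A,B)<\tfrac14\quad\Longrightarrow\quad\gap_r(A,B)\le3\eta.
\end{equation}
To prove it, measure all distances in $N_{s,r}$ and take $g\in A$ of norm one. Choose $b\in B$ within $\frac14$ of $g$, and then $g'\in A$ within $\frac54\eta$ of $b$. Since $N_{s,r}(g-g')\le\frac12$,
\[
\dist(g,B)\le\dist(g',B)+\dist(g-g',B)\le\tfrac54\eta+\tfrac12\gap_r(A,B).
\]
Taking the supremum over $g$ proves \eqref{improve}.

If $\gap_r(A,B)\le3\eta$, then \eqref{steps} gives $\gap_{r/2}(A,B)\le12\eta<\frac14$, and \eqref{improve} restores the bound $3\eta$. Thus $\gap_r(A,B)\le3\eta$ for all $r=2^{-k}s$.

(iii) Put $E=\ep N_s(f)$. For $r=2^{-k}s$, part (ii) and \eqref{compare} give $b_r\in B$ such that $e_r=b_r-f$ satisfies $N_{s,r}(e_r)\le CE$. Using a partition of scale $r$, let $\tilde e_r=\sum_je_r(x_j)\chi_j$. Then $|\tilde e_r-e_r|+r|\nabla\tilde e_r|\le C\Omega_re_r$, so $N_s(\tilde e_r)\le CE$. By \eqref{harnack},
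\[
\Omega_re_r\le C\Av_r(\Omega_re_r)\le C(s/r)^{1/2}[\Omega_re_r]_s\le C(r/s)^{1/2}E,
\]
and therefore $\norm{\tilde e_r-e_r}\to0$. By (b), the functions $\tilde e_r$ are equicontinuous. A subsequence converges uniformly, and its gradients converge weakly in $L^p$. The limit $e$ belongs to $W$ and $N_s(e)\le CE$. Finally, $b=f+e$ is a uniform limit of functions $b_r$, so it belongs to $B$.
\end{proof}

The last lemma concerns the model. Its point is that the lower bound $\frac15$ does not deteriorate as $\mu$ tends to zero.

\begin{lemma}\label{model}
Let $\mu\in\ce^{n-1}$, $0<|\mu|\le1$, and $L=\bar Z_1-\sum_j\mu_jZ_j$. Let $U\subset\He$ be a nonempty bounded open set and let $0<\eta\le\frac1{100}$. Then there is $F\in C_c^\infty(U)$ such that $\norm F<1$, $\max_j\norm{\bar Z_jF}<\eta$, and
\[
\norm{F-G}_{L^\infty(U)}>\tfrac15\quad\text{for every }G\in L^\infty(U)\text{ with }LG=0.
\]
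\end{lemma}

\begin{proof}
(i) Call a smooth function on $\He$ \emph{periodic} if it is invariant under left translations by the lattice $\Gamma=\mathbb Z[i]^{n-1}\times\mathbb Z$. Let $\langle u\rangle$ be the mean of a periodic function $u$ over the compact quotient $\Gamma\backslash\He$, and put $u^\lambda(\xi)=u(\lambda\cdot\xi)$. Tiling $\He$ by small fundamental domains shows that $u^\lambda\to\langle u\rangle$ weak$^*$ in $L^\infty(U)$ as $\lambda\to\infty$.

Let $\theta_0(z,t)=\exp(2\pi it-2\pi|z|^2)$ and
\[
\theta(\xi)=\sum_{a\in\mathbb Z[i]^{n-1}}\theta_0((a,0)\xi).
\]
This theta function is periodic and $\theta(0)>0$. Moreover,
\begin{equation}\label{theta}
\bar Z_j\theta=0,\qquad\partial_t\theta=2\pi i\theta,\qquad\bar Z_jZ_k\theta=-4\pi\delta_{jk}\theta,\qquad\langle\theta\rangle=0.
\end{equation}
In particular $\bar Z_jL\theta=4\pi\mu_j\theta$, so $L\theta\ne0$.

We next find a real periodic function in the range of $L$ which is not orthogonal to $\theta$. The commutator $[L,\bar L]=2i(1-|\mu|^2)\partial_t$ is central, so $L\bar L$ commutes with $\bar LL$. Hence $\mathcal P=L\bar L\bar LL$, the analogue of the CR Paneitz operator, has real coefficients. It also equals its formal transpose. On $\Gamma\backslash\He$, the operator $\Delta=-\bar LL=L^*L$ is nonnegative, and $\Delta\theta\neq0$ because $L\theta\ne0$. By \eqref{theta},
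\[
\mathcal P\theta=\Delta^2\theta+4\pi(1-|\mu|^2)\Delta\theta,\qquad\text{so}\quad\langle\bar\theta\,\mathcal P\theta\rangle\ge\langle|\Delta\theta|^2\rangle>0.
\]
Thus there is a real periodic $\psi$ with $\langle\theta\,\mathcal P\psi\rangle=\langle\psi\,\mathcal P\theta\rangle\ne0$. Put $h=\mathcal P\psi$ and $g=\bar L\bar LL\psi$. Multiplying $\psi$ by a real constant and $\theta$ by a complex one, we arrange that
\begin{equation}\label{pair}
h=Lg\ \text{ is real},\quad|h|\le1,\quad|\theta|\le1,\quad\langle h\rangle=0,\quad c:=\langle\theta h\rangle\in(0,1].
\end{equation}

(ii) Fix $\nu_0\in C_c^\infty(U)$ with $\nu_0\ge0$ and $\int\nu_0=1$. Call a pair $F,\nu\in C_c^\infty(U)$ \emph{admissible} if $\nu\ge0$ and
\[
\norm F<1,\quad\max_j\norm{\bar Z_jF}<\eta,\quad\Big|\int F\nu_0\Big|<\eta,\quad\dist_{L^1}(\nu-\nu_0,\,LC_c^\infty(U))<\eta.
\]
The last condition implies $|\int\nu-1|<\eta$. Hence the functional
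\[
J(F,\nu)=\int(2\Re F-|F|^2)\,\nu
\]
is bounded above on admissible pairs. The pair $(0,\nu_0)$ is admissible and $J(0,\nu_0)=0$.

Let $(F,\nu)$ be admissible. Choose $\phi\in C_c^\infty(U)$ with $0\le\phi\le\frac12(1-|F|^2)$ and with equality on the right on the support of $\nu$. Define
\[
F_\lambda=F+c\phi\,\theta^\lambda+\frac c{4\pi\lambda}\sum_k(\bar Z_k\phi)(Z_k\theta)^\lambda,\qquad\nu_\lambda=(1+h^\lambda)\nu.
\]
This pair is admissible for large $\lambda$. Indeed, $\nu_\lambda\ge0$, and $|F|+\phi\le1-\frac12(1-\norm F)^2$. By \eqref{theta}, we have $\bar Z_jF_\lambda=\bar Z_jF+O(1/\lambda)$ and $\int F_\lambda\nu_0\to\int F\nu_0$. By \eqref{pair}, we have $\nu_\lambda-\nu=L(\lambda^{-1}\nu g^\lambda)+O(1/\lambda)$.

Since $\langle|\theta|^2(1+h)\rangle\le1$ and $\phi\le1-\Re F$, we obtain
\begin{align*}
\lim_{\lambda\to\infty}J(F_\lambda,\nu_\lambda)-J(F,\nu)&=c^2\int\Big(2\phi(1-\Re F)-\phi^2\langle|\theta|^2(1+h)\rangle\Big)\nu\\
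&\ge c^2\int\phi^2\nu.
\end{align*}

(iii) Choose an admissible pair with $J(F,\nu)\ge0$ and $J(F,\nu)>\sup J-c^2\eta^2/8$. Then $\int\phi^2\nu\le\eta^2/8$, and the Cauchy--Schwarz inequality gives $\int(1-|F|^2)\nu\le\eta$. Therefore
\[
2\Re\int F\nu=J(F,\nu)+\int|F|^2\nu\ge1-2\eta,\qquad\text{so}\quad\Re\int F(\nu-\nu_0)\ge\tfrac12-2\eta.
\]
Suppose that $LG=0$ and $\norm{F-G}_{L^\infty(U)}\le\frac15$. Then $|G|\le2$ and $G$ annihilates $LC_c^\infty(U)$, whence $|\int G(\nu-\nu_0)|\le2\eta$. It follows that
\[
\tfrac12-4\eta\le\Big|\int(F-G)(\nu-\nu_0)\Big|\le\tfrac15(2+\eta),
\]
which is impossible for $\eta\le\frac1{100}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{iso}}]
Assume \eqref{close} with $\ep$ small in terms of $n$. The main step is the inclusion $B\cap W\subset A$.

We work in an open set carrying a frame $X_1,\dots,X_{n-1}$. The space $B\cap W$ is separable in the norm of $W$, so it has a countable dense $\mathbb Q[i]$-linear subspace $B_0$. For almost every $y$, the inequality of Lemma~\ref{approx}(ii) holds at $y$ for all $b\in B_0$. The assignment $\partial_bb(y)\mapsto\db b(y)$ then defines a linear contraction on a subspace of $\ce^{n-1}$. Extend it by zero on the orthogonal complement and denote the resulting matrix by $\mu(y)$. The Gram--Schmidt process shows that $\mu$ is measurable. By density,
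\begin{equation}\label{beltrami}
\db b=\mu\,\partial_bb\quad\text{almost everywhere, for every }b\in B\cap W.
\end{equation}

Suppose that $\mu$ does not vanish almost everywhere. Since $\sigma$ is doubling, $\mu$ has a Lebesgue point $x$, with respect to the balls $Q(x,\tau)$, at which $\mu(x)\ne0$. After renumbering the frame, the first row of $\mu(x)$ is nonzero. Put $L=\bar Z_1-\sum_j\mu_{1j}(x)Z_j$. Take the coordinates from (F4) at $x$, and a bounded open neighbourhood $U$ of $0$ such that $\Theta_\tau^{-1}(U)\subset Q(x,\tau)$ for all small $\tau$. Let $F$ be given by Lemma~\ref{model}, with $\eta$ to be fixed shortly.

For small $\tau$, the function $v_\tau=F\circ\Theta_\tau$, extended by zero, satisfies $\tau\norm{\db v_\tau}\le C\eta$. By (a) and (d) there is $f_\tau\in A\cap W$ with
\[
\norm{f_\tau-v_\tau}+\tau^{1/2}\norm{\nabla(f_\tau-v_\tau)}_p\le C\eta\le\tfrac1{10},
\]
where the last inequality fixes $\eta$. The numbers $\tau^{1/2}\norm{\nabla f_\tau}_p$ are bounded as $\tau\to0$, by a constant depending on $F$. By \eqref{compare} there is $\kappa\in(0,1)$, independent of $\tau$, such that $N_{\kappa\tau}(f_\tau)\le2$. The constant in Lemma~\ref{regular} does not depend on $s$, so we may use that lemma with $s=\kappa\tau$. It gives $b_\tau\in B\cap W$ with $N_{\kappa\tau}(b_\tau-f_\tau)\le C\ep\le\frac1{10}$. Thus
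\begin{equation}\label{blow}
\norm{b_\tau-v_\tau}\le\tfrac15,\qquad\tau\Av_\tau(\nabla b_\tau)(x)\le C\tau[\nabla b_\tau]_{\kappa\tau}\le C/\kappa.
\end{equation}

Let $G_\tau=b_\tau\circ\Theta_\tau^{-1}$ on $U$, and let $L_\tau$ be the field $\tau(\bar X_1-\sum_j\mu_{1j}(x)X_j)$ written in the coordinates $\Theta_\tau$. By \eqref{beltrami},
\[
\norm{L_\tau G_\tau}_{L^1(U)}\le\mathrm{const}\cdot\tau^{-2n}\int_{Q(x,\tau)}|\mu-\mu(x)|\,\tau|\nabla b_\tau|\,d\sigma.
\]
The right side tends to zero by H\"older's inequality and \eqref{blow}, because $x$ is a Lebesgue point of the bounded function $\mu$. Let $G$ be a weak$^*$ cluster point of $G_\tau$ in $L^\infty(U)$ as $\tau\to0$. By (F4), the coefficients of $L_\tau$ converge smoothly to those of $L$, so $LG=0$. By \eqref{blow}, $\norm{F-G}_{L^\infty(U)}\le\frac15$. This contradicts the choice of $F$.

Hence $\mu=0$ almost everywhere, and $B\cap W\subset A$ by (F1). If $f\in A$ is smooth, then $N_s(f)\to\norm f$ as $s\to0$. Lemma~\ref{regular} therefore shows that $\dist(f,A\cap B)\le C\ep\norm f$. By density, $\gap(A,A\cap B)\le C\ep<1$, and Riesz's lemma gives $A\cap B=A$. So $A\subset B$. As $\gap(B,A)<1$, a second use of Riesz's lemma gives $B=A$.
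\end{proof}

\section{An Amir--Cambern theorem for strictly pseudoconvex domains}

D.~Amir \cite{amir} and M.~Cambern \cite{cambern} showed that two spaces of continuous functions on compact spaces are isometric as soon as their Banach--Mazur distance is less than $2$. C.\,H.~Chu and H.\,B.~Cohen \cite{cc} carried the problem over to spaces of affine functions. Building on their work, P.~Dost\'al and J.~Spurn\'y \cite[Theorem 2.1]{ds} obtained the following statement.

\emph{Suppose that all extreme points of two compact convex sets are weak peak points. If their spaces of continuous affine functions are at Banach--Mazur distance less than $2$, then their sets of extreme points are homeomorphic.}

For function algebras, results of this kind determine the Choquet boundary (see \cite[Corollary 2.2]{ds} and \cite{jarosz-book}). The boundary, however, carries little information about the algebra. A function algebra is called \emph{stable} if the full conclusion of Amir and Cambern holds for it with some constant, that is, if every function algebra sufficiently close to it in the Banach--Mazur distance is isometrically isomorphic to it.

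R.~Rochberg proved that the disc algebra is stable \cite{rochberg-disc}, whereas the algebras of bordered Riemann surfaces with nontrivial moduli, such as annuli, are not (see \cite{rochberg-surf}). K.~Jarosz proved that $H^\infty(\De)$ is stable \cite{jarosz-hinf}. In several variables, the closest results we know are those of Jarosz on the polydisc \cite{jarosz-poly} and on the ball \cite{jarosz-ball}. The latter paper shows that an algebra close to the ball algebra consists of analytic functions and has a similar algebraic structure. As far as we know, stability itself has remained open for both algebras. We settle the case of the ball in this section and that of the polydisc in the next.

\begin{thm}\label{stable}
For every $n\ge2$ there is $c_n>1$ with the following property. Let $D\subset\ce^n$ be a strictly pseudoconvex domain, let $\B$ be a function algebra, and let $T\colon A(D)\to\B$ be a surjective linear isomorphism with $\norm T\cdot\norm{T^{-1}}<c_n$. Then there is a homeomorphism $\varphi$ of $\partial D$ onto the Choquet boundary $\Ch\B$ such that $g\mapsto g\circ\varphi$ is an isometric algebra isomorphism of $\B$ onto $A(D)$.
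\end{thm}

Annuli show that the assumption $n\ge2$ is needed, and Theorem~\ref{poly} shows that the conclusion fails for general bounded convex domains. Our proof gives no numerical value of $c_n$, and we do not know the answer to the next question.

\begin{question}
Does Theorem~\ref{stable} hold with $c_n=2$?
\end{question}

\begin{proof}[{\bf Proof of Theorem~\ref{stable}}]
We place $\B$ inside $C(M)$, close to $A=A(D)$, and apply Theorem~\ref{iso}. Such a reduction is known (see \cite{jarosz-book}). We include a short proof along the lines of \cite{cc,ds}. Normalize $T$ so that
\[
\norm f\le\norm{Tf}\le(1+\ep)\norm f\qquad(f\in A),
\]
where $0<\ep\le\frac1{10}$. Let $Y$ be the compact space on which $\B$ is defined. As $\B$ is separable, $Y$ is metrizable, and so every point of $\Ch\B$ is a peak point (see \cite[Section II.11]{gamelin}).

Let $x$ be a peak point of a function algebra, and let $\delta_x$ be the evaluation at $x$. The powers of a function peaking at $x$ converge weak$^*$ to a norm-one element $e_x$ of the bidual. For a functional $\ell$, the number $e_x(\ell)$ is the mass at $x$ of any measure representing $\ell$. Taking a representing measure of norm $\norm\ell$, we see that
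\begin{equation}\label{split}
\norm{\ell-e_x(\ell)\delta_x}\le\norm\ell-|e_x(\ell)|,\qquad\norm{\alpha\delta_x-\alpha'\delta_{x'}}\ge|\alpha|\quad(x'\ne x).
\end{equation}

Consider the relation
\[
\mathcal R=\{(x,y)\in M\times Y:\norm{T^*\delta_y-\alpha\delta_x}\le2\ep\text{ for some }\alpha\in\ce\}.
\]
Any such $\alpha$ satisfies $1-2\ep\le|\alpha|\le1+3\ep$. Since the norm is weak$^*$ lower semicontinuous, $\mathcal R$ is closed.

\begin{claim}\label{c1}
Every $x\in M$ is related to some $y\in\Ch\B$, and every $y\in\Ch\B$ is related to some $x\in M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c1}]
The element $T^{**}e_x$ has norm at least $1$, and it is an affine function of the first Baire class on the dual ball of $\B$. The extreme points of this ball are unimodular multiples of evaluations at points of $\Ch\B$. By the minimum principle \cite[Corollary 1.5(b)]{ds}, the supremum of $|T^{**}e_x|$ over the ball equals its supremum over the extreme points. So there is $y\in\Ch\B$ with $|e_x(T^*\delta_y)|>1-\ep$, and \eqref{split} gives $(x,y)\in\mathcal R$.

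Given $y\in\Ch\B$, the element $(T^{-1})^{**}e_y$ has norm greater than $1-\ep$. The same argument gives $x\in M$ and $\beta\in\ce$ with $|\beta|>1-\ep$ and $\norm{(T^{-1})^*\delta_x-\beta\delta_y}\le\ep$. Applying $\beta^{-1}T^*$, we get $(x,y)\in\mathcal R$.
\end{proof}

\begin{claim}\label{c2}
The relation $\mathcal R$ is the graph of a homeomorphism $\varphi\colon M\to\Ch\B$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c2}]
If $(x,y),(x',y)\in\mathcal R$ and $x\ne x'$, then \eqref{split} gives $1-2\ep\le4\ep$, which is false. Suppose next that $(x,y),(x,y')\in\mathcal R$, with scalars $\alpha$ and $\alpha'$, where $y\in\Ch\B$ and $y'\neq y$. Then
\[
1-2\ep\le\norm{\alpha'\delta_y-\alpha\delta_{y'}}\le\norm{\alpha'T^*\delta_y-\alpha T^*\delta_{y'}}\le4\ep(1+3\ep),
\]
which is false as well. By Claim~\ref{c1}, $\mathcal R$ is therefore the graph of a bijection $\varphi\colon M\to\Ch\B$. The graph is closed in the compact space $M\times Y$, so $\varphi$ is a homeomorphism.
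\end{proof}

The map $g\mapsto g\circ\varphi$ is an isometric isomorphism of $\B$ onto a closed unital subalgebra $B$ of $C(M)$. We regard $T$ as an operator onto $B$.

\begin{claim}\label{c3}
Both $\gap(A,B)$ and $\gap(B,A)$ are at most $13\ep$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c3}]
Put $a=T1$. The definition of $\mathcal R$ gives $1-4\ep\le|a|\le1+\ep$ and
\[
\norm{Tf-af}\le4\ep\norm f\qquad(f\in A).
\]
Apply this to $u=T^{-1}1$ and $v=T^{-1}(a^2)$. We get $\norm u\le1$, $\norm{1-au}\le4\ep$ and
\[
\norm{a-v}\le\frac{4\ep(1+\ep)^2}{1-4\ep}\le9\ep.
\]
Consequently, $\norm{f-T(uf)}\le8\ep\norm f$ and $\norm{Tf-vf}\le13\ep\norm{Tf}$ for all $f\in A$.
\end{proof}

If $13\ep<\ep_n$, Theorem~\ref{iso} gives $B=A$. So the theorem holds with the constant $c_n=1+\min\{\frac1{10},\frac1{14}\ep_n\}$.
\end{proof}

\begin{cor}\label{bihol}
Let $n\ge2$.
\begin{itemize}
\item[(a)] The algebra of the unit ball of $\ce^n$ is stable.
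\item[(b)] If $D,D'\subset\ce^n$ are strictly pseudoconvex domains and the Banach--Mazur distance between $A(D)$ and $A(D')$ is less than $c_n$, then $D$ and $D'$ are biholomorphic.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is a special case of Theorem~\ref{stable}. In (b), the algebras are isomorphic. By (F1), the isomorphism is the composition with a homeomorphism $\overline D\to\overline{D'}$, which maps $\partial D$ onto $\partial D'$. Applying the isomorphism and its inverse to the coordinate functions shows that this homeomorphism is biholomorphic in the interior.
\end{proof}

The ball has arbitrarily small smooth perturbations that are not biholomorphic to it \cite{bsw}. By Corollary~\ref{bihol}, their algebras stay at distance at least $c_n$ from the ball algebra. Thus, unlike in one variable, a small deformation of the domain need not be a small deformation of the algebra.

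\section{The polydisc algebra}

The motion of the disc algebra mentioned before Theorem~\ref{iso} does not change its isomorphism class. If the motion depends holomorphically on a second variable, the class does change. The operator $T$ below is the classical Faber operator of an ellipse, with a parameter.

\begin{thm}\label{poly}
For $n\ge2$, the polydisc algebra $A(\De^n)$ is not stable. More precisely, for every $t\in(0,\frac14)$ there is a function algebra $\B_t$ which is not linearly isometric to $A(\De^n)$ and whose Banach--Mazur distance from it is at most $(1+2t)/(1-2t)$.
\end{thm}

\begin{proof}
Write the points of $\Te^n$ as $(\lambda,z,\zeta)$ with $\zeta\in\Te^{n-2}$, and put $w=z+t\lambda\bar z$. Let $\B_t$ be the closed unital subalgebra of $C(\Te^n)$ generated by $\lambda$, $w$ and the coordinates of $\zeta$. These functions separate points. For $f\in A(\De^n)$ define
\[
Tf(\lambda,z,\zeta)=f(\lambda,z,\zeta)+f(\lambda,t\lambda\bar z,\zeta)-f(\lambda,0,\zeta).
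\]
The Schwarz lemma gives $\norm{Tf-f}\le2t\norm f$.

The operator $T$ commutes with multiplication by polynomials in $\lambda$ and $\zeta$. It fixes $1$ and maps $z^k$ to $z^k+(t\lambda\bar z)^k$ for $k\ge1$. The numbers $z$ and $t\lambda\bar z$ have sum $w$ and product $t\lambda$. Hence $Tz^k$ is a monic polynomial of degree $k$ in $w$ whose coefficients are polynomials in $\lambda$. So $T$ maps the polynomials onto the polynomials in $\lambda,w,\zeta$. It is therefore an isomorphism of $A(\De^n)$ onto $\B_t$ with the stated bound.

Applying $T$ to high powers of peak functions and using $2t<\frac12$, we see that the Shilov boundary of $\B_t$ is all of $\Te^n$. We note two more properties of every $u\in\B_t$. For fixed $(z,\zeta)$, it belongs to the disc algebra as a function of $\lambda$. Its Fourier coefficients in the variable $z$ satisfy
\begin{equation}\label{fourier}
\hat u_{-k}(\lambda,\zeta)=(t\lambda)^k\,\hat u_k(\lambda,\zeta)\qquad(k\ge1).
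\end{equation}

Suppose that $\B_t$ is linearly isometric to $A(\De^n)$. By Nagasawa's theorem \cite{nagasawa}, linearly isometric function algebras are isomorphic as algebras. Hence there is a homeomorphism $\Phi=(u_1,\dots,u_n)$ of $\Te^n$ such that $\B_t=\{f\circ\Phi:f\in A(\De^n)\}$. Write $w=f\circ\Phi$. The function $f$ has no zeros on $\Te^n$, and its winding numbers $m_1,\dots,m_n$ in the separate variables are nonnegative by the argument principle. Thus $w$ is homotopic to $\prod_ju_j^{m_j}$ as a map into $\ce\setminus\{0\}$.

In the variable $\lambda$, the winding number of $w$ is zero and that of each $u_j$ is nonnegative. So every $u_j$ with $m_j>0$ has winding number zero in $\lambda$. As a function of $\lambda$ it is a finite Blaschke product, so it does not depend on $\lambda$. By \eqref{fourier}, it does not depend on $z$ either. Hence $\prod_ju_j^{m_j}$ has winding number zero in $z$. But $w$ has winding number one in $z$, a contradiction.
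\end{proof}

\end{document}
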